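# BALLISTICITY OF ELLIPTIC RANDOM WALKS IN RANDOM ENVIRONMENT IS NOT DECIDED BY FINITE TRAPS

Claude

*Autonomous unpublished manuscript*

We consider random walks in an i.i.d. elliptic environment on $\mathbb Z^d$, $d\ge2$, which satisfy Sznitman's condition (T). Fribergh and Kious conjectured that such a walk has a nonzero speed as soon as its exit time from a unit hypercube is integrable. We disprove this in every dimension, with an environment built from exact power laws. We also construct walks of zero speed whose exit time from every finite set is integrable. The examples are homogeneous walks with a drift, perturbed by rare impurities. Using Kalikow's auxiliary walk, we show that such a perturbation preserves (T), whatever the law of the impurities.

A basic question about random walks in random environment (RWRE) in dimension $d\geq2$ is whether a walk that is transient in some direction has a nonzero speed. For i.i.d. uniformly elliptic environments, this was proved under Kalikow's condition [6, 13], under condition (T) [12] and under a polynomial condition [1]. A recent preprint [8] obtains it from directional transience alone. When the transition probabilities are only assumed to be positive, the answer is negative: in a Dirichlet environment, a directionally transient walk can spend an infinite mean time in a finite set, and its speed is then zero [11, 15]. The problem is therefore to identify the traps that have to be excluded.

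Sufficient conditions for ballisticity, in terms of moments of the environment at one site, were given in [3] and [2]. Fribergh and Kious [5] extended them by looking at a unit hypercube. They proved that the speed vanishes if the annealed exit time from the hypercube has infinite mean, and they conjectured that, under a ballisticity condition such as (T), this is the only obstruction. The most general positive result we know of is due to Ramírez and Ribeiro [9]. Under a polynomial ballisticity condition, and if the transition probabilities have a finite negative moment, the walk is ballistic when its exit time from a large enough box has a moment of order $1+\varepsilon$. The size of the box depends on $\varepsilon$ and on the order of the negative moment.

In this article we show that the conjecture of Fribergh and Kious is false, and that it remains false if the hypercube is replaced by the family of all finite sets.

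A counterexample has to contain very degenerate sites and still satisfy (T). To reconcile these requirements we use the method of Sabot [10]. Kalikow's formula replaces the RWRE by a Markov chain whose transitions are averages of the environment, weighted by the Green function. Since a local change of the environment multiplies the Green function by a bounded factor, this chain is close to the unperturbed walk at low disorder. Fribergh [4] adapted the method to percolation clusters at high density, and our treatment of clusters of defects is close in spirit to his. The bound of [10] depends on the ellipticity constant. We obtain a bound that does not, by observing the walk only outside the clusters of degenerate sites.

## 1. Statement of the results

Let $d\ge2$ and $\mathcal V=\{\pm e_1,\dots,\pm e_d\}$. The environment $(\omega(x,\cdot))_{x\in\mathbb Z^d}$ is an i.i.d. family of probability vectors on $\mathcal V$ with positive entries. We write $\mathbf P,\mathbf E$ for its law and expectation, $P^\omega_x,E^\omega_x$ for the quenched law of the walk $(X_n)$ started at $x$, and $\mathbb P_x,\mathbb E_x$ for the annealed law. We set $T_B=\inf\{n\ge0:X_n\notin B\}$ and $H=\{0,1\}^d$. We use two conditions.

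(T) For all unit vectors $\ell$ in some nonempty open set, and all $b>0$, the $\mathbb P_0$-probability of reaching $\{x\cdot\ell\le-bL\}$ before $\{x\cdot\ell\ge L\}$ decays exponentially in $L$.

(E) For some $\eta>0$, we have $\mathbf E(\omega(0,e)^{-\eta})<\infty$ for all $e\in\mathcal V$.

Condition (T) implies the polynomial conditions of [1], of all orders.

Throughout, we fix a probability vector $p_0$ on $\mathcal V$ such that
$$\kappa=\min_e p_0(e)>0,\qquad d_0=\sum_e p_0(e)e\ne0 .$$
Each site is independently an *impurity* with probability $\gamma$, and is *regular* otherwise. At a regular site, $\omega(x,\cdot)=p_0$. At the impurities, the vectors $\omega(x,\cdot)$ are independent, with a law $\nu$ carried by the probability vectors with positive entries.

**THEOREM 1.** *There is a law $\nu$ such that, for all small $\gamma>0$, conditions* (T) *and* (E) *hold,*
$$\max_{x\in H}\mathbb E_x(T_H^s)<\infty\qquad\text{for all }0<s<9/8,$$
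*and $X_n/n\to0$, $\mathbb P_0$-a.s.*

**REMARK 1.** The law $\nu$ is explicit. It is a mixture of four families, each depending polynomially on one random parameter with an exact power law. Thus the conjecture does not fail because of irregular tails, or only at a critical exponent.

In this example the walk is trapped in a $3\times2$ rectangle. The next result shows that testing larger sets does not repair the criterion.

**THEOREM 2.** *For each of the following properties, there is a law $\nu$ such that, for all small $\gamma>0$, the property holds,* (T) *holds, and $X_n/n\to0$, $\mathbb P_0$-a.s.*

(i) *Condition* (E) *holds, and $\mathbb E_x(T_B)<\infty$ for every finite set $B$ and every $x$.*

(ii) *$\mathbb E_x(T_B^s)<\infty$ for every finite set $B$, every $x$ and every $s>0$.*

(iii) *Condition* (E) *holds, and $\max_x\mathbb E_x(T_B^s)<\infty$ for a finite set $B$ and an exponent $s$ prescribed in advance.*

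**REMARK 2.** These statements concern the three hypotheses of the box criterion of [9]. By (i), one cannot take $\varepsilon=0$. By (ii), the negative moment cannot be dropped. By (iii), the box cannot be chosen independently of the law.

At low disorder, the relevant traps are the clusters of impurities. We call a set *$*$-connected* if it is connected for adjacency in the norm $|\cdot|_\infty$. The words *path* and *connected* refer to nearest neighbors. A *cluster* is a $*$-connected component of the set of impurities.

For a finite $*$-connected set $C$, let $\overline C$ be the union of $C$ and of the finite components of $\mathbb Z^d\setminus C$. Let $\partial C$ be the set of sites outside $\overline C$ at $|\cdot|_\infty$-distance 1 from $C$. We set
$$\Theta(C)=\max\{E^\omega_y(T_{\overline C}):\ y\in C\text{ has a nearest neighbor in }\partial C\}.$$
We denote by $\mathcal C$ the cluster of the origin, with $\Theta(\mathcal C)=0$ if the origin is regular.

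**THEOREM 3.** *There are positive constants $\gamma_0,K,c_1,c_2$, depending only on $d$ and $p_0$, such that the following holds for all $\gamma\le\gamma_0$ and all $\nu$.*

(i) *For every unit vector $\ell$ with $\ell\cdot d_0\ge|d_0|/2$ and every $L>0$,*
$$\mathbb P_0(X_n\cdot\ell\le-L\text{ for some }n)\le c_1e^{-c_2L}.$$
*In particular,* (T) *holds. Moreover, $X_n/n$ converges a.s. to a deterministic vector $v$.*

(ii) *If $\mathbf E(K^{|\mathcal C|}\Theta(\mathcal C))<\infty$, then $v\ne0$. If $\mathbf E(K^{-|\mathcal C|}\Theta(\mathcal C))=\infty$, then $v=0$.*

**REMARK 3.** No moment assumption is made on $\nu$. The two conditions in (ii) are not complementary, and we do not claim an exact criterion for ballisticity. Theorems 1 and 2 use only part (i).

*Heuristic interpretation.* The conjecture of [5] is suggested by the following observation. Every finite set has a corner in each of the $2^d$ diagonal directions, and these corners could be put together into a hypercube. However, a trap may have several levels, and the walk then has to pass several barriers in succession. In a hypercube, one site has to supply the whole barrier at each corner. In a larger set, the barrier can be shared between several sites, and this may be much more likely. In Theorem 1 it is shared between two sites. In Theorem 2(i) and (ii), the number of sites is unbounded.

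The paper is organized as follows. Section 2 contains the example of Theorem 1. In Section 3 we define Kalikow's walk outside the clusters and estimate its transitions. Theorem 3 is proved in Section 4, and Theorem 2 in Section 5.

## 2. A trap larger than the hypercube

We start with two elementary facts. Suppose that, from each site of $B$, some path of at most $N$ steps leaves $B$ and has quenched probability at least $q$. Then $T_B/N$ is dominated by a geometric variable of parameter $q$, so that
$$E^\omega_x(T_B^s)\le c(s)\,(N/q)^s. \tag{1}$$
The second fact extends the zero-speed criterion of [5] to arbitrary finite sets.

**LEMMA 1.** *Let $B$ be finite and $e\in\mathcal V$. Let $y$ minimize $x\cdot e$ over $B$, and set $w=1+\max_{x\in B}(x-y)\cdot e$. Then*
$$\limsup_{n\to\infty}\frac{X_n\cdot e}n\le\frac w{\mathbb E_y(T_B)},\qquad\mathbb P_0\text{-a.s.}$$

**PROOF.** Let $\sigma_k$ be the first time at which $X_n\cdot e=kw$. If $\sigma_k<\infty$, let $\xi_k$ be the additional time needed to leave $B-y+X_{\sigma_k}$. The steps made before $\sigma_k$ use only the environment in $\{x\cdot e<kw\}$. Hence, given these steps, $\xi_k$ has the law of $T_B$ under $\mathbb P_y$. Moreover, $\sigma_k+\xi_k\le\sigma_{k+1}$.

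If some $\sigma_k$ is infinite, we complete the sequence $(\xi_k)$ with independent copies. The resulting sequence is i.i.d., so $\liminf\sigma_k/k\ge\mathbb E_y(T_B)$. Since $X_n\cdot e<(k+1)w$ for $\sigma_k\le n<\sigma_{k+1}$, the result follows. □

Applying this to all $e\in\mathcal V$, we get $X_n/n\to0$ as soon as there are finite connected sets $B_n$ with
$$\sup_n\ \min_{y\in B_n}\mathbb E_y(T_{B_n})/|B_n|=\infty. \tag{2}$$

We now define the law $\nu$ of Theorem 1. An impurity has a type $i$, uniform in $\{1,2,3,4\}$. Given its type, it has a parameter $u\in(0,1/(4d)]$, with $\mathbf P(u\le t)=(4dt)^{\alpha_i}$ on this interval. Its transition probabilities are given by the table below, in which the main directions share the remaining mass equally.

| Type | Main directions | Probability $u$ | Probability $u^2$ | $\alpha_i$ |
|---|---|---|---|---|
| 1 | $e_1$ | $-e_2$ | all the others | $3/4$ |
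| 2 | $-e_1$ | $e_1,\ -e_2$ | all the others | $3/8$ |
| 3 | $-e_1,\ -e_2$ | all the others | none | $1/32$ |
| 4 | $-e_1,\ e_2$ | all the others | none | $1/32$ |

Each main direction has probability at least $1/4$. Condition (E) holds for $\eta<1/64$, and (T) holds for $\gamma\le\gamma_0$ by Theorem 3(i). It remains to prove the other two assertions of Theorem 1.

*Exit from the hypercube.* Writing $u_x$ for the parameter at $x$, we set
$$q=\prod_{x\in H\text{ of type }1}u_x^{2/3}\ \prod_{x\in H\text{ of type }2}u_x^{1/3}.$$
By independence, $\mathbf E(q^{-s})<\infty$ for $s<9/8$. By (1), it is enough to find, from each site of $H$, a path of at most 8 steps which leaves $H$ and has probability at least $cq$. Here $c>0$ denotes constants depending only on $\kappa$.

We work in the square of $H$ that contains the starting point and is parallel to $(e_1,e_2)$. Its sites are called NW, NE, SW and SE, with $e_1$ pointing east and $e_2$ north. A step is *easy* if it starts at a regular site or follows a main direction. An easy step has probability at least $\min(\kappa,1/4)$, so we may discard every case in which we find an exit made of easy steps.

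The step west is easy at all sites except those of type 1, where the step east is easy. Hence, after at most one easy step, we may assume that the walk is at a western site of type 1. From there it can step east, and we may assume that the site it reaches has type 2, 3 or 4. We use the inequality $\max(a,b)\ge a^{2/3}b^{1/3}$.

*Case 1: the walk is at* SW. It can leave to the south with probability $u_{\rm SW}$. We look for a second exit.

- If SE has type 2, the walk can leave east from SE, with total probability at least $cu_{\rm SE}$.
- If SE has type 3, there is an easy exit to the south.
- If SE has type 4, the walk reaches NE by easy steps, and there is an easy exit unless NE has type 2 or 3. If NE has type 2, the walk can leave east, with total probability at least $cu_{\rm NE}$. If NE has type 3, the walk reaches NW by an easy step. We may assume that NW has type 1, and the walk can then leave west, with total probability at least $cu_{\rm NW}^2$.

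In each remaining case, the better of the two exits has probability at least $cq$.

*Case 2: the walk is at* NW.

- If NE has type 4, there is an easy exit to the north.
- If NE has type 3, the walk reaches SE by easy steps. From there it either has an easy exit, or makes an easy step to SW, of type 1, and Case 1 applies.
- If NE has type 2, the walk can leave east with total probability at least $cu_{\rm NE}$. It can also step south and leave from SW. This has probability $u_{\rm NW}u_{\rm SW}$ if SW has type 1, and at least $cu_{\rm NW}$ otherwise. The better of the two exits has probability at least $cq$.

This proves the moment bound.

*Exit from a rectangle.* Let $B=\{0,1,2\}\times\{0,1\}\times\{0\}^{d-2}$, and let $t>0$ be small. Consider the event that the six sites of $B$ are impurities with parameters at most $t$ and with types
$$\begin{matrix}1&2&3\\1&4&4\end{matrix}$$
(east to the right, north at the top). Its probability is a positive constant times $t^{\beta}$, where
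$$\beta=2\cdot\tfrac34+\tfrac38+3\cdot\tfrac1{32}=\tfrac{63}{32}<2 .$$

Let $B'$ consist of the first two sites of the top row. A step from $B'$ leaves $B$ with probability at most $2dt^2$, and enters $B\setminus B'$ with probability at most $2t$. A step from $B\setminus B'$ leaves $B$ with probability at most $2dt$. From each site of $B\setminus B'$, at most two steps in main directions lead to $B'$, and they have probability at least $1/16$. A stay in $B\setminus B'$ thus has mean length at most 32, and it ends outside $B$ with probability at most $64dt$.

It follows that each visit to $B'$ is the last one before $T_B$ with probability at most $130dt^2$. On our event,
$$E^\omega_y(T_B)\ge\frac{1-64dt}{130dt^2}\qquad\text{for all }y\in B.$$
Letting $t\to0$, we get $\mathbb E_y(T_B)=\infty$ for all $y\in B$. Hence (2) holds, which proves Theorem 1. □

**REMARK 4.** One can obtain the same trapping time $t^{-2}$ in a square, by deleting the last column. The site of type 2 must then have a parameter of order $t^2$, and its probability drops from $t^{3/8}$ to $t^{3/4}$. In the rectangle, half of this barrier is supplied by the site of type 3, which is far more common.

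## 3. Kalikow's auxiliary random walk

We use the following facts about a finite $*$-connected set $C$. The set $\partial C$ is connected (see [7], Lemma 2.23, and [14]), and $|\partial C|\le3^d|C|$. A step that enters $\overline C$ goes from $\partial C$ to $C$, and a step that leaves $\overline C$ goes from $C$ to $\partial C$. The set $\overline C$ lies in the smallest box containing $C$. Finally, there is a constant $a=a(d)$ such that at most $a^m$ $*$-connected sets of size $m$ contain a given site.

Fix a box $\Lambda$, and let $U$ be the set of sites at $|\cdot|_\infty$-distance at most 1 from $\Lambda$. We declare all the sites outside $\Lambda$ to be regular. This does not change the walk up to time $T_\Lambda$. We say that a site is *free* if it is joined to infinity by a path of regular sites. We denote by $G(z,x)$ the quenched mean number of visits to $x$ before $T_U$, starting from $z$.

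The following lemma replaces the one-site estimate of [10], Lemma 1. The environment in $\overline C$ is arbitrary.

**LEMMA 2.** *Let $C\subset\Lambda$ be $*$-connected, $x\in\partial C$ and $z\in U\setminus\overline C$. Let $\mathcal E$ be the event that $\partial C$ is regular and that $x$ and $z$ are free. For every $F\ge0$ depending only on the sites of $\overline C$,*
$$\mathbf E(G(z,x)F;\mathcal E)\le K_0^{|C|}\,\mathbf E(F)\,\mathbf E(G(z,x);\mathcal E),\qquad K_0=(2\kappa^{-2})^{3^d}.$$

**PROOF.** Write $S=\partial C$ and $n=|S|$. We have $\overline C\subset\Lambda$ and $S\subset U$. When $S$ is regular, a regular path that crosses $\overline C$ can be rerouted along $S$. Therefore $\mathcal E$ depends only on the sites outside $\overline C$.

Let $h$ be the quenched probability, starting from $z$, of visiting $S$ before $T_U$. Let $b$ be the maximum over $y\in S$ of the quenched probability, starting from $y$, of leaving $U$ without returning to $S$. The paths that contribute to $h$ or $b$ do not enter $\overline C$. Thus $h$ and $b$ also depend only on the sites outside $\overline C$. We claim that, on $\mathcal E$,
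$$\frac{\kappa^n}{n}\,\frac hb\le G(z,x)\le\kappa^{-n}\,\frac hb. \tag{3}$$

From $x$, the walk can follow a self-avoiding path in $S$ to the site that achieves $b$, and then leave $U$ without returning to $S$. Hence $G(x,x)\le\kappa^{-n}/b$. Since $G(z,x)\le hG(x,x)$, the upper bound follows.

Each visit to $S$ is the last one before $T_U$ with probability at most $b$, so $\sum_{y\in S}G(z,y)\ge h/b$. For neighbors $y,y'$ in $S$, we have $G(z,y')\ge\kappa G(z,y)$. Thus $G(z,x)\ge\kappa^nG(z,y)$ for all $y\in S$, which gives the lower bound.

By (3) and independence,
$$\mathbf E(G(z,x)F;\mathcal E)\le\kappa^{-n}\,\mathbf E(F)\,\mathbf E(h/b;\mathcal E)\le n\kappa^{-2n}\,\mathbf E(F)\,\mathbf E(G(z,x);\mathcal E).$$
We conclude with $n\le2^n$ and $n\le3^d|C|$. □

We now observe the walk at its visits to free sites. The piece of path between two consecutive visits is called an *excursion*. Suppose that an excursion starts at a free site $x\in U$ with the step $e$.

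If $x+e$ is regular, it is free and the excursion ends there. Otherwise $x+e$ belongs to a cluster $C$, and $x\in\partial C$. No site of $\overline C$ is free. All the sites of $\partial C$ are free, since this set is regular, connected and contains $x$. The excursion therefore ends when the walk leaves $\overline C$.

In both cases the excursion stays within distance $\rho(x,e)$ of $x$, where $\rho(x,e)=1$ in the first case and $\rho(x,e)=2\sqrt d\,|C|$ in the second. We denote by $\pi^\omega(x,\cdot)$ the quenched law of the endpoint of an excursion from $x$.

Fix a starting point $z\in U$. For $x\in U$, we set
$$g(x)=\mathbf E(G(z,x);\ z\text{ and }x\text{ free}),\qquad\hat{\mathbf E}_x(F)=\frac{\mathbf E(G(z,x)F;\ z\text{ and }x\text{ free})}{g(x)}.$$
We have $g(x)>0$, since all the sites are regular with positive probability. We also have $g(x)\le\kappa^{-|U|}$, since a self-avoiding regular path leads out of $U$ from each free site. Kalikow's walk is the chain with transitions
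$$\hat\pi(x,y)=\hat{\mathbf E}_x(\pi^\omega(x,y)).$$

For a finite $*$-connected set $C$, let $A_C$ be the event that all the sites of $C$ are impurities, and that the sites of $\overline C\setminus C$ at $|\cdot|_\infty$-distance 1 from $C$ are regular.

**PROPOSITION 1.** (i) *For all $y\in U$,*
$$g(y)=\mathbf P(z\text{ free})\mathbf 1_{\{y=z\}}+\sum_{x\in U}g(x)\hat\pi(x,y).$$

(ii) *Let $x\in U$ and $e\in\mathcal V$. Let $C\subset\Lambda$ be a $*$-connected set containing $x+e$, and let $F\ge0$ depend only on the sites of $\overline C$. Then*
$$\hat{\mathbf E}_x(F;\ C\text{ is a cluster})\le K_0^{|C|}\,\mathbf E(F;A_C).$$
*In particular, under $\hat{\mathbf E}_x$, the site $x+e$ lies in a cluster of size $m$ with probability at most $(aK_0\gamma)^m$.*

**PROOF.** Suppose that $z$ is free. Each visit to a free site $y\in U$, at a positive time before $T_U$, ends an excursion started at a free site of $U$. Hence
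$$G(z,y)\mathbf 1_{\{y\text{ free}\}}=\mathbf 1_{\{y=z\}}+\sum_{x\in U,\ x\text{ free}}G(z,x)\pi^\omega(x,y).$$
Taking expectations gives (i).

For (ii), suppose that $x$ and $z$ are free and that $C$ is a cluster. Then $x\in\partial C$ and $z\notin\overline C$, and both $\mathcal E$ and $A_C$ hold. We apply Lemma 2 to $F\mathbf 1_{A_C}$, and we use $\mathbf E(G(z,x);\mathcal E)\le g(x)$. The last assertion follows from $\mathbf P(A_C)\le\gamma^{|C|}$. □

## 4. Proof of Theorem 3

Set $\lambda=|d_0|/4$ and $K=\max(2^{3^d}K_0,\ 6a\kappa^{-3^d})$. Choose $\gamma_0\le1/2$ such that
$$\sum_{m\ge1}\big(aK_0\gamma_0e^{2\sqrt d\lambda}\big)^m\le\frac{\lambda^2}2,\qquad\sum_{m\ge1}m(a\gamma_0)^m\le\frac12. \tag{4}$$
In particular, all the clusters are a.s. finite. Let $\ell$ be a unit vector with $\ell\cdot d_0\ge|d_0|/2$. We keep the notation of Section 3. All the bounds below are uniform in $\Lambda$ and $\nu$.

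*Step 1: the drift of Kalikow's walk.* Since $e^{-r}\le1-r+r^2$ for $|r|\le1$, we have
$$\sum_ep_0(e)e^{-\lambda\ell\cdot e}\le1-\lambda\,\ell\cdot d_0+\lambda^2\le1-\lambda^2.$$
By Proposition 1(ii) and (4), for all $x\in U$ and $e\in\mathcal V$,
$$\hat{\mathbf E}_x\big(e^{\lambda\rho(x,e)};\ x+e\text{ is an impurity}\big)\le\lambda^2/2. \tag{5}$$
Hence $\sum_y\hat\pi(x,y)e^{-\lambda\ell\cdot(y-x)}\le1-\lambda^2/2$. For $0<t\le1$, the inequality $r^t\le1-t+tr$ then gives
$$\sum_y\hat\pi(x,y)e^{-t\lambda\ell\cdot(y-x)}\le1-t\lambda^2/2.$$
We multiply the identity of Proposition 1(i) by $e^{-t\lambda\ell\cdot(y-z)}$ and sum over $y\in U$. As $g$ is finite, this yields
$$\sum_{x\in U}g(x)e^{-t\lambda\ell\cdot(x-z)}\le\frac2{t\lambda^2},\qquad0<t\le1. \tag{6}$$

*Step 2: backtracking from a free site.* Suppose that the walk starts at a free site $z$ and reaches $\{y:\ell\cdot(y-z)\le-L\}$ by time $T_U$. It does so during an excursion whose starting point $x\in U$ and first step $e$ satisfy $\rho(x,e)\ge L+\ell\cdot(x-z)$. Therefore, the annealed probability that $z$ is free and that this happens is at most
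$$\sum_{x\in U}g(x)\,e^{-\lambda L-\lambda\ell\cdot(x-z)}\sum_ep_0(e)\,\hat{\mathbf E}_x\big(e^{\lambda\rho(x,e)}\big)\le\frac4{\lambda^2}e^{-\lambda L}. \tag{7}$$
Here we used (5), the bound $e^\lambda+\lambda^2/2\le2$, and (6) with $t=1$.

*Step 3: proof of* (i). Suppose that the origin is not free, and let $ke_1$ be the first free site on the positive $e_1$-axis. Then $(k-1)e_1$ belongs to a cluster $C$, and $\partial C$ is free. The segment from $0$ to $(k-1)e_1$ contains no free site, so it avoids $\partial C$. It follows that $0\in\overline C$.

A cluster $C$ of size $m$ with $0\in\overline C$ meets $\{0,e_1,\dots,(m-1)e_1\}$. Thus
$$\mathbf P(0\in\overline C\text{ for some cluster }C\text{ of size }m)\le m(a\gamma)^m. \tag{8}$$
Outside an event of probability exponentially small in $L$, the walk from $0$ therefore stays within distance $L/2$ of the origin up to and including its first visit to a free site. We apply the quenched Markov property at this visit, and we sum (7), with $L/2$ in place of $L$, over $|z|\le L/2$. For large $\Lambda$, this gives
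$$\mathbb P_0(X_n\cdot\ell\le-L\text{ for some }n\le T_\Lambda)\le c_1e^{-c_2L}.$$
Letting $\Lambda\uparrow\mathbb Z^d$ proves the estimate in (i).

Assume now that $\ell\cdot d_0>|d_0|/2$. For small $\varepsilon>0$, the $2d$ sequences $X_n\cdot(\ell\pm\varepsilon e_i)$ are a.s. bounded below. If $X_n\cdot\ell$ did not tend to $+\infty$, some site would be visited infinitely often. By ellipticity, all the sites would then be visited, which contradicts these lower bounds.

The walk is thus a.s. transient in each direction of an open set. For i.i.d. elliptic environments, this implies that $X_n/n$ converges a.s. to a deterministic vector $v$, possibly zero [13, 16].

*Step 4: the sufficient condition.* Assume that $\mathbf E(K^{|\mathcal C|}\Theta(\mathcal C))<\infty$. An excursion that enters a cluster $C$ has quenched mean length at most $1+\Theta(C)$. In the original environment, $C$ is a cluster if and only if $A_C$ holds and $\partial C$ is regular. These two events are independent, and the second one has probability at least $2^{-3^d|C|}$. Moreover, $\Theta(C)$ depends only on the sites of $\overline C$.

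By Proposition 1(ii), the mean length of an excursion from $x$, averaged under $\hat{\mathbf E}_x$, is therefore at most
$$1+\sum_{C\ni0}K_0^{|C|}\,\mathbf E(\Theta(C);A_C)\le1+\mathbf E(K^{|\mathcal C|}\Theta(\mathcal C))=:D<\infty.$$

Take $z=0$ and $L\ge1$, and let $\tau_L$ be the first time at which $X_n\cdot\ell\ge L$. Using (6) with $t=1/L$, we get
$$\mathbb E_0(\tau_L\wedge T_\Lambda;\ 0\text{ free})\le D\sum_{x\in U,\ \ell\cdot x<L}g(x)\le2De^\lambda\lambda^{-2}L.$$
As $\Lambda\uparrow\mathbb Z^d$, the events $\{0\text{ free}\}$ decrease to an event $\mathcal F$, which has probability at least $1/2$ by (8) and (4). Hence $\mathbb E_0(\tau_L;\mathcal F)\le2De^\lambda\lambda^{-2}L$. By Fatou's lemma, $\liminf\tau_L/L<\infty$ a.s. on $\mathcal F$. Thus $v\cdot\ell>0$.

*Step 5: the necessary condition.* Assume that $\mathbf E(K^{-|\mathcal C|}\Theta(\mathcal C))=\infty$. Since $K\ge6a\kappa^{-3^d}$, and since there are at most $a^m$ possible clusters of size $m$, we have
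$$\sup_{C\ni0}\ 3^{-|C|}\kappa^{3^d|C|}\,\mathbf E(\Theta(C);\mathcal C=C)=\infty. \tag{9}$$
We apply Lemma 1 to $B=\overline C\cup\partial C$ and any $e\in\mathcal V$. The site $y$ of that lemma lies in $\partial C$, and $w\le|C|+2\le3^{|C|}$. On $\{\mathcal C=C\}$, the walk from $y$ can follow $\partial C$ and enter $C$ at the site that achieves $\Theta(C)$, with probability at least $\kappa^{3^d|C|}$. Hence
$$\mathbb E_y(T_B)\ge\kappa^{3^d|C|}\,\mathbf E(\Theta(C);\mathcal C=C).$$
By (9), $v\cdot e\le0$ for all $e\in\mathcal V$, so that $v=0$. □

## 5. Proof of Theorem 2

Condition (T) follows from Theorem 3(i) in all cases. The traps will be segments, closed at one end by a single site.

**LEMMA 3.** *Let $k\ge2$ and $B=\{0,e_1,\dots,ke_1\}$. Let $s_1,\dots,s_k\in(0,1/(8d)]$ and $r_j=s_js_{j+1}\cdots s_k$. Suppose that $\omega(0,e)\le r_1$ for $e\ne e_1$, and that for $1\le j\le k$,*
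$$\omega(je_1,e_1)\le s_j,\qquad\omega(je_1,e)\le r_j\quad\text{for }e\ne\pm e_1.$$
*Then $E^\omega_y(T_B)\ge\frac12(4d)^{-k}r_1^{-1}$ for all $y\in B$.*

**PROOF.** Set $f_0=f_1=0$, $f_j=(4d)^{k+1-j}r_j$ for $2\le j\le k$, and $f_{k+1}=1$. Define $f(je_1)=f_j$ on $B$ and $f=1$ outside $B$. Then $f\le1/2$ on $B$.

For $2\le j\le k$, the mean of $f$ after one step from $je_1$ is at most
$$f_{j-1}+s_jf_{j+1}+(2d-2)r_j\le\Big(\frac12+\frac{2d-1}{4d}\Big)f_j\le f_j.$$
After one step from $0$ or $e_1$, it is at most $(4d)^kr_1$. Optional stopping gives $1-f(y)\le(4d)^kr_1E^\omega_y(T_B)$. □

We use the scales
$$M_1=4d,\qquad t_n=(nM_{n-1})^n,\qquad M_n=t_n^{2^{n+4}}\qquad(n\ge2),$$
and we set $\kappa_n=\min(\kappa,1/M_{n-1})$. For every $A>0$,
$$\sum_nn^A\kappa_n^{-A}t_n^{-1}<\infty. \tag{10}$$

For each $n\ge2$, the law $\nu$ will charge finitely many vectors, said to be of *scale $n$*. One of them, the *head*, gives probability $1/M_n$ to each $e\ne e_1$ and the remaining mass to $e_1$. The others, the *tails*, give the remaining mass to $-e_1$. In both cases the remaining mass is at least $1/2$. The mass of $\nu$ that is not used in this way is put on $p_0$.

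For the upper bounds on exit times, it is enough to consider a cube $B$ with $R^d$ sites. If $n$ is the largest scale present in $B$, we call the sites of scale $n$ *major*. Every step from a nonmajor site of $B$ has probability at least $\kappa_n$. Any bounded range of values of $n$ gives a finite contribution to the moments of $T_B$, by uniform ellipticity. So does the case where no scale is present. We may therefore assume that $n$ is large.

**5.1. Proof of (ii) and (iii).** Let $k\in\{2,3,\dots\}\cup\{\infty\}$ and $k_n=\min(n,k)$. The head of scale $n$ has $\nu$-mass $M_n^{-1/4}$. There is one tail of scale $n$, of $\nu$-mass $M_n^{-1/(4k_n)}$, with
$$\omega(e_1)=M_n^{-1/k_n},\qquad\omega(e)=M_n^{-1}\quad\text{for }e\ne\pm e_1.$$
Both masses are at most $1/t_n$, so the total mass is less than 1. If $k<\infty$, then (E) holds with $\eta=1/(8k)$, since each vector of scale $n$ contributes at most $M_n^{-1/(8k_n)}\le1/t_n$.

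Put a head of scale $n$ at the origin, followed by $k_n$ tails of scale $n$. This pattern has probability $\gamma^{k_n+1}M_n^{-1/2}$, and Lemma 3 applies to it with $r_1=1/M_n$. The annealed exit time from the segment is thus at least $\frac12\gamma^{n+1}(4d)^{-n}M_n^{1/2}$. This gives (2), so the speed is zero.

Consider now the cube $B$. If it contains no major head, the straight path in the direction $-e_1$ leaves $B$ with probability at least $\kappa_n^R$. The probability that scale $n$ is present is at most $2|B|/t_n$. If $B$ contains a major head, the straight path in the direction $e_1$ leaves $B$ with probability at least $\kappa_n^RM_n^{-R/k_n}$. This case has probability at most $|B|M_n^{-1/4}$.

By (1), the contribution of scale $n$ to $\mathbb E_x(T_B^s)$ is at most a constant times
$$\kappa_n^{-Rs}\big(t_n^{-1}+M_n^{Rs/k_n-1/4}\big).$$
By (10), this is summable if $k>8Rs$. The choice $k=\infty$ proves (ii), and a large finite $k$ proves (iii).

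**5.2. Proof of (i).** For $0\le x\le1$, set
$$\varphi(x)=\frac{x+x^2}4,\qquad\chi(x)=\varphi(x)-\varphi(x/2)\ge\frac x8.$$
The head of scale $n$ has *cost* $\frac12-2^{-n}$. For each $x\in\{1,\frac12,\dots,2^{1-n}\}$, there is a tail of scale $n$ and *height* $x$. It has cost $\chi(x)$, and
$$\omega(e_1)=M_n^{-x/2},\qquad\omega(e)=M_n^{-x}\quad\text{for }e\ne\pm e_1.$$
A vector of scale $n$ and cost $\theta$ has $\nu$-mass $M_n^{-\theta}$. All the costs at scale $n$ are at least $2^{-n}/4$, so the total mass is at most $\sum_n(n+1)t_n^{-4}<1$. Condition (E) holds with $\eta=1/16$, since each vector of scale $n$ contributes at most $t_n^{-2}$.

*The speed is zero.* Put the head of scale $n$ at the origin, and the tail of scale $n$ and height $2^{1-j}$ at $je_1$, for $1\le j\le n$. Lemma 3 applies with $s_j=M_n^{-2^{-j}}$ and $r_1=M_n^{-1+2^{-n}}$. The total cost of the pattern is
$$\tfrac12-2^{-n}+\varphi(1)-\varphi(2^{-n})=1-2^{-n}-\varphi(2^{-n}).$$
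The annealed exit time from the segment is therefore at least
$$\tfrac12\gamma^{n+1}(4d)^{-n}M_n^{\varphi(2^{-n})}\ge\tfrac12\gamma^{n+1}(4d)^{-n}t_n^4 .$$
Since $t_n\ge n^n$, condition (2) holds.

*Exit times are integrable.* We need to show that a row of bounded length always costs more than the barrier it creates. For $\mathbf x=(x_1,\dots,x_R)\in[0,1]^R$, define
$$\psi_{R+1}=0,\qquad\psi_i=\min\big(x_i,\ x_i/2+\psi_{i+1}\big)\quad(1\le i\le R).$$

**LEMMA 4.** *There is $\varepsilon_R>0$ such that $\psi_1\le\frac12+\sum_i\chi(x_i)-\varepsilon_R$ for all $\mathbf x\in[0,1]^R$.*

**PROOF.** By continuity and compactness, it is enough to prove that $\psi_1<\frac12+\sum_i\chi(x_i)$ for each $\mathbf x$. This is clear if $x_1=0$, so assume that $x_1>0$.

We have $\psi_i\le x_i$ and $\psi_i-\psi_{i+1}\le x_i/2$. As $\varphi$ is increasing and convex, it follows that
$$\varphi(\psi_i)-\varphi(\psi_{i+1})\le\varphi(x_i)-\varphi(x_i/2)=\chi(x_i).$$
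Let $j$ be the largest index such that $x_1,\dots,x_j$ are all positive. Then $\psi_{j+1}=0$ and $\psi_j=x_j/2$, and the inequality is strict for $i=j$. Summing over $i$, we get $\varphi(\psi_1)<\sum_i\chi(x_i)$. Finally, $x-\varphi(x)$ is increasing on $[0,1]$, so $\psi_1-\varphi(\psi_1)\le1/2$. □

Let $n$ be the largest scale in the cube $B$, and assume that $2^{1-n}\le\varepsilon_R$. The cost of a subset of $B$ is the sum of the costs of its major sites. A step from a major site either follows the direction that carries the remaining mass, or has probability $M_n^{-\alpha}$ for some $\alpha>0$. In the second case we say that it has *exponent* $\alpha$. All the other steps have exponent 0. The exponent of a path is the sum of the exponents of its steps.

From any site of $B$, we build a path out of $B$, one row at a time, the rows being parallel to $e_1$. If the current row contains no major head, we leave $B$ in the direction $-e_1$, with exponent 0. Otherwise we make some steps $e_1$, and then either make a step $e_2$ or leave $B$ at the end of the row. Among these moves we choose one with the smallest exponent.

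To bound this exponent, list the sites of the row from the current one onward, omitting the major heads, where the step $e_1$ has exponent 0. Let $x_i$ be the height of the $i$th site if it is a major tail, and $x_i=0$ otherwise. Complete the list with zeros to length $R$. At the $i$th site, the step $e_2$ has exponent $x_i$ and the step $e_1$ has exponent $x_i/2$. The best move therefore has exponent at most $\psi_1$. Since the row contains a major head, Lemma 4 gives
$$\psi_1\le\operatorname{cost}(\text{row})+2^{-n}-\varepsilon_R\le\operatorname{cost}(\text{row})-2^{-n}.$$

No row is used twice, and the path has at most $R^2$ steps. If it uses a row containing a major head, its exponent is at most $\operatorname{cost}(B)-2^{-n}$. Otherwise its exponent is 0, while $\operatorname{cost}(B)\ge2^{-n}/4$. In both cases, (1) gives, for all $y\in B$,
$$E^\omega_y(T_B)\le c(1)R^2\kappa_n^{-R^2}M_n^{\operatorname{cost}(B)}\,t_n^{-4}.$$

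There are at most $(n+2)^{|B|}$ ways to choose the major sites and their vectors, and each choice has probability at most $M_n^{-\operatorname{cost}(B)}$. The contribution of scale $n$ to $\mathbb E_y(T_B)$ is thus at most
$$c(1)R^2(n+2)^{|B|}\kappa_n^{-R^2}t_n^{-4},$$
which is summable by (10). This completes the proof of Theorem 2. □
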